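# Sharp rates for the failure of Kurtz randomness by integer-valued random sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienvenu, Stephan and Teutsch proved that an integer-valued random sequence need not be Kurtz random. On their example, real-valued martingales grow only polylogarithmically. We determine the optimal rates, both for martingales and for Kurtz tests. We also characterize the generalized Bernoulli measures with nonincreasing biases that produce integer-valued random sequences. For biases $\gamma/\sqrt n$, the condition is $\gamma\le 1/2$.

## 1. Introduction

### Definitions

A *martingale* is a function $M:\{0,1\}^*\to[0,\infty)$ with $2M(\sigma)=M(\sigma0)+M(\sigma1)$. It is not assumed computable unless we say so. Its *wager* at $\sigma$ is $\Delta M(\sigma)=M(\sigma1)-M(\sigma)$, and it *bets* at $\sigma$ if this wager is nonzero. It *succeeds* on $X\in\{0,1\}^\omega$ if $M(X{\restriction}n)$ is unbounded. We call $M$

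- *min-bet* if each nonzero wager has absolute value at least $1$;
- *integer-valued* if all its wagers are integers;
- *finitely-valued* if it is integer-valued and its wagers are bounded.

A sequence is *integer-valued random* (IVR) if no computable integer-valued martingale succeeds on it. *Finitely-valued random* (FVR) is defined likewise. In both definitions we may assume that martingales take values in $\mathbb N$, by discarding the fractional part of the initial capital.

Write $\Lambda$ for the empty string, $[\sigma]$ for the cylinder of $\sigma$, and $\lambda$ for the uniform measure. An *order* is a computable, nondecreasing, unbounded function $h:\mathbb N\to\{1,2,\dots\}$. Call $X$

- *$h$-profitable* if some computable martingale satisfies $M(X{\restriction}n)\ge h(n)$ for all $n$;
- *$h$-coverable* if there is a computable sequence of sets $T_n\subseteq\{0,1\}^n$ with $|T_n|=O(2^n/h(n))$ and $X{\restriction}n\in T_n$ for all $n$.

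These are the quantitative forms of the two standard definitions of Kurtz randomness. A sequence is not Kurtz random iff it is $h$-profitable for some order $h$, iff it is $h$-coverable for some order $h$.

### Previous results

The main theorem of Bienvenu, Stephan and Teutsch [BST] says that some IVR sequence is not Kurtz random. They choose the bits independently, with bit $n$ equal to $1$ with probability $\frac12+(n\ln n)^{-1/2}$. Almost surely, every computable martingale is at most $(\ln n)^{2+o(1)}$ along the resulting sequence (see the end of Section 5).

Peretz [P] and Bavly and Peretz [BP] later gave simple real-valued martingales that tend to infinity on a sequence defeating any prescribed countable family of min-bet martingales. Their theorems give no computable rate of growth. Other work treats finite wager sets [CDFT], Turing degrees [BDM], lowness [H], and shrinking minimum wagers [BF]. I know of no earlier improvement of the rate in [BST], and of no earlier determination of the possible rates.

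### New results

Since $M(\sigma)\le2^{|\sigma|}M(\Lambda)$, existence results need some cap on $h$. Call an order *admissible* if $h(n)=O(c^n)$ for some $c<2$.

**Theorem 1.** Let $h$ be an admissible order.

(a) There is an $h$-profitable IVR sequence if and only if $\liminf_n h(n)/n=0$.

(b) There is an $h$-profitable FVR sequence if and only if $\liminf_n (\log h(n))/n=0$.

**Theorem 2.** Let $h$ be an admissible order. There is an $h$-coverable IVR sequence if and only if $\sum_n1/h(n)$ is infinite or is a noncomputable real.

For example, an IVR sequence can be $(n/\log\log n)$-profitable but not $n$-profitable. It can be $(n\log n)$-coverable but not $(n\log^2n)$-coverable.

The "only if" parts hold for all orders. In Theorem 1(a) and the divergent case of Theorem 2, we prove a stronger existence statement. The martingale or test depends only on $h$, and the sequence can be chosen so that each member of any prescribed countable family of min-bet martingales bets only finitely often along it.

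The third theorem gives the exact reach of the Bernoulli method of [BST].

**Theorem 3.** Let $(\delta_n)$ be a computable nonincreasing sequence in $[0,\frac12)$. Let $\mu$ make the bits independent, with bit $n$ equal to $1$ with probability $\frac12+\delta_n$. Put $D_n=2^n\mu([X{\restriction}n])$. The following are equivalent.

(a) $\mu$-almost every $X$ is IVR.

(b) $\sum_nD_n^{-2}=\infty$ almost surely.

(c) $\liminf_n\delta_nD_n=0$ almost surely.

(d) Each min-bet martingale almost surely bets only finitely often.

If they fail, then $\mu$-almost no $X$ is IVR. If $\gamma>0$ and $\delta_n=\gamma/\sqrt n$ for all large $n$, they hold exactly when $\gamma\le\frac12$.

We also show that if $\sum_n h(n)^{-2}<\infty$, the $h$-profitable IVR sequences are null for every computable measure. So sampling from a computable measure cannot prove Theorem 1(a), even for $h(n)\approx n^{0.51}$.

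## 2. The upper bounds

Rounding wagers may create debt. The first lemma shows that debt away from $X$ is harmless.

**Lemma 4.** Let $Z:\{0,1\}^*\to\mathbb Z$ be computable, with $2Z(\sigma)=Z(\sigma0)+Z(\sigma1)$ for all $\sigma$. If $Z(X{\restriction}n)\to\infty$, then $X$ is not IVR. If moreover $\Delta Z$ is bounded, then $X$ is not FVR.

*Proof.* After adding a constant, $Z\ge0$ on all prefixes of $X$. Call $\sigma$ *critical* if exactly one of $Z(\sigma0),Z(\sigma1)$ is negative.

Suppose infinitely many prefixes of $X$ are critical. Start with capital $1$. At each critical string, if the capital is positive, bet $1$ on the child where $Z\ge0$. Every bet along $X$ is won, so this martingale succeeds.

Otherwise, after adding another constant, $Z\ge0$ on both children of every prefix of $X$. Follow $Z$, but stop betting forever at the first string that has a child with $Z<0$. This martingale agrees with $Z$ along $X$. ∎

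**Proof of "only if" in Theorem 1.** Every computable martingale is dominated by an exactly computable rational martingale that is at least $1$ everywhere. To obtain one, approximate the wager at $\sigma$ within $2^{-|\sigma|-1}$ and raise the initial capital by at least $2$, to a rational. So let $M$ be of this kind.

(a) Suppose $M(X{\restriction}n)\ge\varepsilon n$ for all large $n$, and fix an integer $K\ge1/\varepsilon$. Let $Z(\Lambda)=0$, and let $\Delta Z(\sigma)$ be a nearest integer to $K\Delta M(\sigma)$. Then
$$Z(X{\restriction}n)\ge K\big(M(X{\restriction}n)-M(\Lambda)\big)-n/2\to\infty .$$
By Lemma 4, $X$ is not IVR.

(b) Suppose $\ln M(X{\restriction}n)\ge\varepsilon n$ for all large $n$, and fix $K$ as before. We round the logarithmic transform used in [P]. Let $Z(\Lambda)=0$, and let $\Delta Z(\sigma)$ be a nearest integer to $K\Delta M(\sigma)/M(\sigma)\in[-K,K]$. Since $z\ge\ln(1+z)$,
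$$Z(X{\restriction}n)\ge K\ln\frac{M(X{\restriction}n)}{M(\Lambda)}-n/2\to\infty .$$
By Lemma 4, $X$ is not FVR. ∎

**Proof of "only if" in Theorem 2.** Suppose $\sum1/h(n)$ is a computable real and $(T_n)$ witnesses that $X$ is $h$-coverable. Let $[T_n]$ be the union of the cylinders of the strings in $T_n$, and put
$$M(\sigma)=\sum_n\lambda\big([T_n]\mid[\sigma]\big).$$
The $n$th term is $O(2^{|\sigma|}/h(n))$, so $M$ is a computable martingale. Also $M(X{\restriction}n)\ge n+1$. By part (a) above, $X$ is not IVR. ∎

## 3. The construction

Fix an integer $a\ge7$. Call a string of length $n$ *light* if it has at most $3n/a$ ones. All the existence statements follow from the next result.

**Proposition 5.** Let $f:\mathbb N\to\mathbb N$ be computable, nondecreasing and unbounded. Assume one of the following.

- **(I)** $\sum_n2^{-f(n)}=\infty$, and $\mathcal G$ is the class of all min-bet martingales.
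- **(II)** $\sum_n2^{-f(n)}$ is a noncomputable real, and $\mathcal G$ is the class of computable $\mathbb N$-valued martingales.
- **(III)** $\liminf_n f(n)/n=0$, and $\mathcal G$ is the class of min-bet martingales with bounded wagers.

Then there is a computable sequence of clopen sets $C_k$, with $\lambda(C_k)\le2^{-k}$, such that for every countable $\mathcal N\subseteq\mathcal G$ some $X$ satisfies:

1. each $N\in\mathcal N$ bets only finitely often along $X$;
2. for each $n$, either $X{\restriction}n$ is light or $[X{\restriction}n]\subseteq C_{f(n)}$.

A min-bet gambler with capital $g$ can be made to lose at most $g$ times. This observation is from [BST], and the idea of first building a reserve to pay for these moves appears in [BP], [BDM] and [H]. Here light strings supply a reserve proportional to the elapsed time. The main task is therefore to reach a time $n$ at which the gambler has capital at most $n$, while maintaining condition 2. We do this by repeatedly halving the measure without letting the gambler quite double.

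### 3.1. A block that taxes the gambler

**Lemma 6.** Let $y\ge1$ be rational, let $L$ be an integer with $0\le L\le y$, and put $d=\lceil\log_2y\rceil+2$. One can compute a set $A(y,L)$, consisting of exactly half of the words of length $L+d$, with the following property. For every min-bet martingale $N$ and every $\sigma$ with $N(\sigma)\le y$, some $w\in A(y,L)$ satisfies
$$N(\sigma w)\le2y-L/3 .$$

*Proof.* Put $Q=2^{d-1}$, so that $2y\le Q<4y$. Write a word as $uv$ with $|u|=L$ and $|v|=d$. Let $\#u$ be the number of ones in $u$, and read $v$ as an integer in $[0,2Q)$. Define
$$A(y,L)=\{uv:\ v<Q+L-2\#u\}.$$
The threshold $Q+L-2\#u$ lies in $(0,2Q]$ and has average $Q$ over all $u$. So the set contains exactly half of the words.

Choose $u$ bit by bit. Take the losing outcome whenever $N$ bets, and take $0$ otherwise. Each one in $u$ costs $N$ at least $1$, so $N(\sigma u)\le y-\#u$.

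The values $N(\sigma uv)$ are nonnegative and sum to $2Q\,N(\sigma u)$. Hence some allowed $v$ satisfies
$$N(\sigma uv)\le\frac{2Q\,(y-\#u)}{Q+L-2\#u}\le\frac{2Qy}{Q+L}=2y-\frac{2yL}{Q+L}\le2y-\frac L3 .$$
The second inequality uses $Q+L\ge2y$, and the last uses $Q+L<5y$. ∎

### 3.2. The sets $C_k$

Let $b_k$ be the least $n$ with $f(n)>k$, and put $B_k=\lfloor b_k/a\rfloor$. Then
$$f(n)\le k\iff n<b_k,\qquad\text{and hence}\qquad\sum_k2^{-k}b_k=2\sum_n2^{-f(n)}.\tag{1}$$

Let $(\varphi_e)$ list the partial computable functions from strings to $\mathbb N$. A *plan* is a triple $(\sigma,r,e)$ consisting of a string, a positive integer and an index. Number the plans effectively by $m=1,2,\dots$. We describe the run of plan number $m$ in cases (I) and (II), and then the changes for case (III).

Let $t_0$ be least such that $t_0\ge\max(a|\sigma|,r,m)$ and $f(t_0)\ge m$. Put
$$\sigma_0=\sigma0^{t_0-|\sigma|},\qquad y_0=r2^{t_0},\qquad U_0=[\sigma_0].$$
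Stage $k=0,1,\dots$ defines *block $k$*, which is an interval of positions $[t_k,t_{k+1})$, and a set $A_k$ of words on that block. Unless the plan stops, it also defines a number $y_{k+1}$ and a clopen set $U_{k+1}$.

Given the sets $A_j$ and a function $N$ on strings, define the *canonical words* of $N$ recursively. The word $w_j$ is the lexicographically first $w\in A_j$ minimizing $N(\sigma_jw)$, and $\sigma_{j+1}=\sigma_jw_j$.

At stage $k$ put
$$d_k=\lceil\log_2y_k\rceil+2,\qquad L_k=B_k-t_k-d_k,$$
and apply the first rule whose condition holds.

- **Rigid.** If $L_k\le0$, set $t_{k+1}=t_k+1$, $A_k=\{0\}$ and $y_{k+1}=2y_k$.
- **Final.** If $y_k\le B_k$, set $t_{k+1}=B_k$, let $A_k$ consist of all words on the block, and stop.
- **Pin.** Suppose some earlier non-rigid block is not yet pinned, and let $j$ be the first such block. Suppose also that all values of $\varphi_e$ needed to find its canonical words $w_0,\dots,w_j$ converge within $k$ steps. Then declare block $j$ *pinned to $w_j$*. Set $t_{k+1}=B_k$, let $A_k$ consist of all words on the block, and set $y_{k+1}=y_k$.
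- **Tax.** Otherwise set $t_{k+1}=B_k$, $A_k=A(y_k,L_k)$ and $y_{k+1}=2y_k-L_k/3$.

The pin rule is needed only for case (II). At pin and tax stages we have $0<L_k\le B_k<y_k$. So Lemma 6 applies at tax stages, and $y_k\le y_{k+1}\le2y_k$ at every non-final stage.

At a non-final stage, let $U_{k+1}$ consist of the sequences in $U_k$ whose word on block $k$ belongs to $A_k$. At a pin stage, require in addition that their word on block $j$ is $w_j$. If stage $l$ is final, put $U_k=\varnothing$ for all $k>l$.

**Changes in case (III).** Omit the pin rule. At tax stages, let $A_k$ be the set of words on the block that end in $0$. At every non-final stage, set $y_{k+1}=y_k+r$.

In all cases $U_k$ is defined by separate constraints on disjoint blocks. A rigid or tax stage halves its measure. A pin stage replaces a set $A_j$ with at least two elements by a singleton, so it multiplies the measure by at most $\frac12$. Thus $\lambda(U_k)\le2^{-m-k}$. Writing $U_k^{(m)}$ for the sets of plan $m$, define
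$$C_k=\bigcup_{1\le m\le k}U^{(m)}_k .$$
This is a computable sequence of clopen sets with $\lambda(C_k)\le2^{-k}$.

### 3.3. Suitable plans stop

A plan $(\sigma,r,e)$ is *suitable* for $N\in\mathcal G$ if $N(\sigma)\le r$ and

- in case (I), $\varphi_e$ is nowhere defined, so that no pin occurs;
- in case (II), $\varphi_e=N$;
- in case (III), all wagers of $N$ have absolute value at most $r$.

For any $N\in\mathcal G$ and any $\sigma$, there are suitable plans with $r$ arbitrarily large.

**Lemma 7.** A plan suitable for $N$ reaches a final stage $l$. The strings $\sigma_k$ built from the canonical words of $N$ satisfy
$$[\sigma_k]\subseteq U_k\quad(k\le l),\qquad N(\sigma_{l+1})\le|\sigma_{l+1}|.$$

*Proof.* The inclusion holds because $U_k$ constrains only positions below $t_k$, and any pins agree with the canonical words of $N$.

We have $N(\sigma_0)\le y_0$, since capital at most doubles at each bit. Inductively, $N(\sigma_k)\le y_k$. At rigid stages this again follows from doubling, at pin stages from averaging, and at tax stages from Lemma 6. In case (III), all but the last bit of a block can be chosen without increasing $N$, and the last bit adds at most $r$. If stage $l$ is final, averaging gives
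$$N(\sigma_{l+1})\le y_l\le B_l=|\sigma_{l+1}|.$$

It remains to show that a final stage occurs. Suppose not, and write $L_k^+=\max(L_k,0)$. The rules give
$$t_{k+1}-t_k\le L_k^++d_k,\qquad b_k\le a(t_{k+1}+d_k),\qquad d_k=O(k+1).\tag{2}$$
Changing the order of summation gives
$$\sum_k2^{-k}t_{k+1}=2t_0+2\sum_k2^{-k}(t_{k+1}-t_k).\tag{3}$$

In cases (I) and (II), every stage satisfies $y_{k+1}\le2y_k-L_k^+/3$. So $z_k=2^{-k}y_k$ is positive and nonincreasing, and telescoping gives
$$\sum_{i\ge k}2^{-i}L_i^+\le6z_k.\tag{4}$$

*Case (I).* By (2), (3) and (4), $\sum2^{-k}b_k<\infty$. By (1), this contradicts the divergence of $\sum 2^{-f(n)}$.

*Case (II).* We first show that $\sum2^{-k}L_k^+$ is a computable real. This is clear if only finitely many stages are non-rigid.

Otherwise there are infinitely many pin stages. Indeed, if there were only finitely many, the first unpinned non-rigid block would eventually be a fixed block $j$. Since $\varphi_e$ is total, the pin rule would then apply at every sufficiently late non-rigid stage, a contradiction. Each pin stage halves $z_k$. So the computable sequence $z_k$ tends to $0$, and (4) gives effective tail bounds.

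Now use the following comparison principle. If $0\le u_k\le v_k$ are computable sequences and $\sum v_k$ is a computable real, then so is $\sum u_k$, because its tails are smaller. By (2) and (3), the sums
$$\sum2^{-k}(t_{k+1}-t_k),\qquad\sum2^{-k}t_{k+1},\qquad\sum2^{-k}b_k$$
are computable, in this order. By (1), $\sum 2^{-f(n)}$ is computable, a contradiction.

*Case (III).* Induction gives $t_k\le y_k=y_0+rk$, since a rigid stage adds $1$ to $t_k$ and a tax stage has $t_{k+1}=B_k<y_k$. By (2), $b_k=O(k+1)$. Hence $n<b_{f(n)}=O(f(n)+1)$, contradicting $\liminf f(n)/n=0$. ∎

### 3.4. Safe strings

Call a string of length $n$ *good* if it is light or its cylinder is contained in $C_{f(n)}$. For $s\in\mathbb N$, call $\sigma$ *$s$-safe* if every infinite extension of $\sigma$ with at most $s$ further ones has only good prefixes. The following facts are immediate.

- $\Lambda$ is $0$-safe.
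- An $s$-safe string is $s'$-safe for every $s'\le s$.
- If $\sigma$ is $s$-safe, so is $\sigma0$. If also $s\ge1$, both children of $\sigma$ are $(s-1)$-safe.

For an $s$-safe $\sigma$, let $E(\sigma,s)$ be the set of extensions $\tau$ of $\sigma$ such that all strings between $\sigma$ and $\tau$, inclusive, are $s$-safe.

**Lemma 8.** If $\sigma$ is $s$-safe and $N\in\mathcal G$, then some proper extension $\tau\in E(\sigma,s)$ is $(s+\lfloor N(\tau)\rfloor)$-safe.

*Proof.* Take a plan $(\sigma,r,e)$ suitable for $N$ with $r\ge s$, and let $m$ be its number. Let $\tau=\sigma_{l+1}$ be given by Lemma 7.

*Claim.* If position $p-1$ lies in a non-rigid block $q\le l$, then $\tau{\restriction}p$ is $2p$-safe.

Let $Y$ extend $\tau{\restriction}p$ with at most $2p$ further ones. We check that each $Y{\restriction}n$ is good.

If $n\le t_0$, then $Y{\restriction}n$ is a prefix of $\sigma0^\omega$. It is good because $\sigma$ is safe.

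If $n\ge ap$, then $Y{\restriction}n$ has at most $3p\le3n/a$ ones, so it is light.

Now suppose $t_0<n<ap$, and put $k=f(n)$. Then $k\ge f(t_0)\ge m$. Also $n<ap\le at_{q+1}\le b_q$, so $k\le q$ by (1). Hence $t_k\le t_q<p$, so $Y$ extends $\sigma_k$. By Lemma 7, $[\sigma_k]\subseteq U_k^{(m)}\subseteq C_k$. There are two subcases.

- If $n\ge t_k$, then $[Y{\restriction}n]\subseteq C_k$, so $Y{\restriction}n$ is good.
- If $n<t_k$, then $Y{\restriction}n$ is a prefix of $\sigma_k$. Every one in $\sigma_k$ lies in $\sigma$ or in a non-rigid block $j<k$. We have $|\sigma|\le t_0/a<n/a$. Such a block $j$ ends at $B_j\le b_j/a\le n/a$, because $f(n)>j$. So $Y{\restriction}n$ has at most $n/a$ ones and is light.

This proves the claim.

Now pass from $\sigma$ to $\tau$ one bit at a time. A padding bit or a bit of a rigid block is $0$, so it preserves $s$-safety. After any other bit the claim applies, and $2p\ge t_0\ge s$. Hence $\tau\in E(\sigma,s)$.

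The last block is non-rigid, so $\tau$ is $2|\tau|$-safe. Since $s\le|\tau|$ and $N(\tau)\le|\tau|$, the lemma follows. ∎

**Lemma 9.** If $\sigma$ is $s$-safe and $N\in\mathcal G$, there are a number $s'$ and an $s'$-safe proper extension $\tau$ of $\sigma$ such that $E(\tau,s')\subseteq E(\sigma,s)$ and $N$ bets at no string of $E(\tau,s')$.

*Proof.* Among all strings $\tau$ satisfying the conclusion of Lemma 8, choose one minimizing $g=\lfloor N(\tau)\rfloor$. Put $s'=s+g$. Then $E(\tau,s')\subseteq E(\sigma,s)$.

Suppose $N$ bets at some $\eta\in E(\tau,s')$, and take $\eta$ shortest. Then $N(\eta)=N(\tau)$. Since $N$ is min-bet, $g\ge1$, and the losing child $\eta'$ of $\eta$ has $\lfloor N(\eta')\rfloor\le g-1$. This child is $(s+g-1)$-safe. So it lies in $E(\sigma,s)$ and satisfies the conclusion of Lemma 8, contradicting the minimality of $g$. ∎

**Proof of Proposition 5.** We may assume $\mathcal N$ is nonempty. List it as $N_1,N_2,\dots$, with repetitions if necessary. Start with $(\tau_0,s_0)=(\Lambda,0)$. Apply Lemma 9 to $(\tau_{i-1},s_{i-1})$ and $N_i$ to obtain $(\tau_i,s_i)$. Let $X$ be the union of the $\tau_i$.

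Every prefix of $X$ is a prefix of a safe string, so it is good. Every prefix of $X$ extending $\tau_i$ lies in $E(\tau_i,s_i)$, so $N_i$ does not bet there. ∎

## 4. The existence parts of Theorems 1 and 2

Let $h(n)=O(c^n)$ with $1<c<2$. Choose $a\ge7$ so large that $\beta=3/a$ satisfies $2\beta^\beta(1-\beta)^{1-\beta}\ge c$. Define a computable martingale by
$$W(\Lambda)=1,\qquad W(\sigma1)=2\beta\,W(\sigma),\qquad W(\sigma0)=2(1-\beta)W(\sigma).$$
Since $\beta<\frac12$, we have $W(\sigma)\ge c^n$ for every light string of length $n$. The average of $W$ on $\{0,1\}^n$ is $1$, so there are at most $2^nc^{-n}$ light strings of length $n$.

**Proof of "if" in Theorem 2.** Put $f(n)=\lceil\log_2h(n)\rceil$, so that
$$\frac1{2h(n)}\le2^{-f(n)}\le\frac1{h(n)}.$$
By comparison, case (I) or case (II) of Proposition 5 holds. Apply it to the family of all computable $\mathbb N$-valued martingales, obtaining an IVR sequence $X$.

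Let $T_n$ be the set of good strings of length $n$. These sets are uniformly computable, $X{\restriction}n\in T_n$, and
$$|T_n|\le2^n\big(c^{-n}+2^{-f(n)}\big)=O(2^n/h(n)).\qquad∎$$

**Proof of "if" in Theorem 1.** Put $n_0=-1$. We find positive integers $n_1,n_2,\dots$ with $n_k\ge2n_{k-1}$ such that $f_k=\lceil\log_2h(n_k)\rceil+k$ satisfies
$$2^{f_k}\le n_k\quad\text{in part (a)},\qquad f_k\le n_k/k\quad\text{in part (b)}.$$
The hypothesis on $h$ guarantees that a computable search for each $n_k$ succeeds. Define $f(n)=f_k$ for $n_{k-1}<n\le n_k$.

In part (a), each of these intervals contributes at least $\frac12$ to $\sum2^{-f(n)}$, so case (I) holds. In part (b), case (III) holds. Take the sets $C_k$ of Proposition 5 and an integer $K$ with $h(n)\le Kc^n$ for all $n$. Define
$$M(\sigma)=K\,W(\sigma)+\sum_{k\ge1}h(n_k)\,\lambda\big(C_{f_k}\mid[\sigma]\big).$$
The $k$th summand is at most $2^{|\sigma|-k}$, so $M$ is a computable martingale.

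Let $X$ be given by Proposition 5 for any countable $\mathcal N\subseteq\mathcal G$, and let $n_{k-1}<n\le n_k$. If $X{\restriction}n$ is light, then $M(X{\restriction}n)\ge Kc^n\ge h(n)$. Otherwise $[X{\restriction}n]\subseteq C_{f_k}$, so $M(X{\restriction}n)\ge h(n_k)\ge h(n)$. Thus $X$ is $h$-profitable.

Finally, take $\mathcal N$ to be the computable integer-valued martingales in part (a), and the computable finitely-valued martingales in part (b). ∎

## 5. Sequences sampled from computable measures

For a martingale $N$, write $N_n=N(X{\restriction}n)$. We use the following standard fact. If a probability measure $\nu$ is positive on cylinders and $G(\sigma)=2^{|\sigma|}\nu([\sigma])$, then $N_n/G_n$ is a nonnegative martingale process under $\nu$. In particular, it is almost surely bounded.

### 5.1. A square-root barrier

**Proposition 10.** Let $\mu$ be any computable probability measure and $M$ any martingale. For $\mu$-almost every $X$, if $\sum_n(1+M_n)^{-2}<\infty$ then $X$ is not IVR.

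We round proportional wagers, as in [BF], and control the accumulated error in mean square.

*Proof.* Put $\nu=(\mu+\lambda)/2$ and $G(\sigma)=2^{|\sigma|}\nu([\sigma])\ge\frac12$. Almost surely $1+M_n=O(G_n)$. Since $\mu\le2\nu$, it suffices to show for each $K$ that $\nu$-almost no $X$ with $\sum_{n\ge1}G_n^{-2}\le K$ is IVR.

For an integer $k\ge1$, define a computable integer-valued martingale $N$ with $N(\Lambda)=k$ by choosing integer wagers such that
$$|\Delta N(\sigma)|\le N(\sigma),\qquad\Big|\Delta N(\sigma)-\frac{N(\sigma)}{G(\sigma)}\Delta G(\sigma)\Big|\le1 .$$
This can be done computably: approximate the target within $\frac12$, round, and clip to $[-N(\sigma),N(\sigma)]$.

The process $R_n=N_n/G_n$ is a $\nu$-martingale with $R_0=k$ and $|R_{n+1}-R_n|\le1/G_{n+1}$. Let $\theta$ be the first $n$ with $\sum_{i=1}^nG_i^{-2}>K$. The squared increments of $R_{n\wedge\theta}$ sum to at most $K+4$. By Doob's maximal inequality,
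$$\nu\Big(\theta=\infty\ \text{ and }\ \inf_nR_n<k/2\Big)\le\frac{4(K+4)}{k^2}.$$
On $\{\theta=\infty\}$ we have $G_n\to\infty$. So $N$ succeeds on this event outside a set of measure at most $4(K+4)/k^2$. Now let $k\to\infty$. ∎

There are only countably many computable martingales. Hence, if $\sum h(n)^{-2}<\infty$, the $h$-profitable IVR sequences are null for every computable measure.

### 5.2. Proof of Theorem 3

Put $\rho_n=2\delta_n$ and $x_n=2X(n)-1$. Then $\mathbb Ex_n=\rho_n$ and $D_n=\prod_{i<n}(1+\rho_ix_i)$. All factors are positive, so the events in (b) and (c) are tail events and have probability $0$ or $1$.

The implication (d)⇒(a) is immediate. If (b) fails, then $\sum D_n^{-2}<\infty$ almost surely, so almost no $X$ is IVR by Proposition 10. This proves (a)⇒(b) and the assertion about failure.

**(b)⇒(c).** Suppose (c) fails. Then $\liminf\rho_nD_n>0$ almost surely, and in particular every $\rho_n$ is positive. Put
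$$v_n=8+\sum_{i<n}\rho_i^2,\qquad p_n=\frac{2\rho_n}{v_n}\le\frac14 .$$
Since $v_{n+1}\le2v_n$, we have $\rho_n^2/v_n^2\le2(1/v_n-1/v_{n+1})$. Therefore
$$\sum_n\rho_n^2/v_n^2<\infty.\tag{5}$$

Construct independent pairs $(x_n,x_n')$ as follows. The variable $x_n$ has its given law. With probability $p_n$ the pair is $(1,-1)$, and otherwise $x'_n=x_n$. Let $D_n'=\prod_{i<n}(1+\rho_ix_i')$.

Kakutani's theorem [K] implies that two product measures on $\{0,1\}^\omega$ have the same null sets if their marginal probabilities lie in a fixed compact subinterval of $(0,1)$ and differ by a square-summable sequence. Here the probabilities lie in $[\frac14,\frac12+\delta_0]$, and $\sum p_n^2<\infty$ by (5). So $\liminf\rho_nD_n'>0$ almost surely as well.

By independence, and since $\ln(v_{i+1}/v_i)\le\rho_i^2/v_i$,
$$\mathbb E\Big[\Big(\frac{D_n'}{D_n}\Big)^2\Big]=\prod_{i<n}\Big(1-\frac{4p_i\rho_i}{(1+\rho_i)^2}\Big)\le\exp\Big(-2\sum_{i<n}\frac{\rho_i^2}{v_i}\Big)\le\frac{64}{v_n^2}.$$
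With (5), this gives $\sum\rho_n^2(D_n'/D_n)^2<\infty$ almost surely. But
$$D_n^{-2}=\rho_n^2\,(D_n'/D_n)^2\,(\rho_nD_n')^{-2},$$
and the last factor is almost surely bounded. Hence (b) fails.

**(c)⇒(d).** This step localizes the supermartingale argument of [BST]. Let $N$ be min-bet. Since $N_n/D_n$ is almost surely bounded, $\liminf\rho_nN_n=0$ almost surely.

For $|z|\le1$,
$$1+\frac z2-\sqrt{1+z}=\frac{z^2}{2(1+\sqrt{1+z})^2}\ge\frac{z^2}{12}.$$
Suppose $6\rho_nN_n\le1$ and $N$ bets at $X{\restriction}n$. Then $q=\Delta N(X{\restriction}n)/N_n$ satisfies $1\ge|q|\ge1/N_n\ge6\rho_n$. Hence
$$\mathbb E\big[\sqrt{N_{n+1}}\ \big|\ X{\restriction}n\big]\le\sqrt{N_n}\,\Big(1+\frac{q\rho_n}2-\frac{q^2}{12}\Big)\le\sqrt{N_n}.\tag{6}$$
If $N$ does not bet, then $N_{n+1}=N_n$.

Fix $0<\varepsilon<1$. Let $\alpha$ be the first $n$ with $6\rho_nN_n\le\varepsilon^2$; it is almost surely finite. Let $\theta$ be the first $n\ge\alpha$ with $6\rho_\alpha N_n>1$.

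Since $(\rho_n)$ is nonincreasing, $6\rho_nN_n\le1$ whenever $\alpha\le n<\theta$. By (6), conditionally on $X{\restriction}\alpha$, the process $\sqrt{N_{(\alpha+k)\wedge\theta}}$ is a nonnegative supermartingale in $k$. The maximal inequality gives
$$\mu(\theta<\infty\mid X{\restriction}\alpha)\le\sqrt{6\rho_\alpha N_\alpha}\le\varepsilon .$$
Almost surely on $\{\theta=\infty\}$, the sequence $N_n$ converges, so $N$ bets only finitely often. Letting $\varepsilon\to0$ proves (d).

**The critical constant.** Suppose $\sum\rho_n^3<\infty$ and $V_n=\sum_{i<n}\rho_i^2\to\infty$. Taylor expansion gives
$$\ln D_n=\tfrac12V_n+S_n+O(1),\qquad S_n=\sum_{i<n}\rho_i(x_i-\rho_i).$$
The summands of $S_n$ are independent, centered and uniformly bounded, and $\operatorname{Var}S_n\sim V_n$. By Kolmogorov's law of the iterated logarithm, almost surely $S_n=o(V_n)$ and $\liminf S_n=-\infty$.

For $\delta_n=\gamma/\sqrt n$ we have $V_n=4\gamma^2\ln n+O(1)$, so
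$$\ln(\delta_nD_n)=\big(2\gamma^2-\tfrac12\big)\ln n+S_n+O(1).$$
Thus (c) holds exactly when $\gamma\le\frac12$. ∎

At $\gamma=\frac12$ we get $D_n=n^{1/2+o(1)}$ on almost every sequence, and almost every sequence is IVR. So the exponent $2$ in Proposition 10 cannot be increased. For the biases $(n\ln n)^{-1/2}$ of [BST], the same computation gives $D_n=(\ln n)^{2+o(1)}$. Each martingale is almost surely $O(D_n)$, which is the rate quoted in the introduction.
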